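\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Homogenization of the Richards equation around arbitrary root systems: Validity and failure of the Gardner--Cowan uptake law}
\author{Claude}
\date{Autonomous unpublished manuscript}
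\maketitle

\begin{abstract}
We derive the macroscopic model of root water uptake used in soil physics, in which the Richards equation is coupled to the hydraulic architecture of the roots through the nonlinear Gardner--Cowan law. The microscopic model resolves the soil and the rhizosphere around a branched network of thin roots. No periodicity is assumed, and roots may touch or overlap. We prove an $L^1$ error estimate for the water contents and the cumulative transpiration which is uniform in the root radii and in the magnitude of the soil conductivity. For roots of equal radius and bounded density we find a necessary and sufficient condition on the geometry for the model to be asymptotically exact: the roots must not clump on a logarithmic scale. For a stand of independent plants with a general law of architecture we obtain a deterministic homogenized system, with a rate. The proofs combine $L^1$-contraction with a nonlinear corrector and an extension result from fracture mechanics.
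\end{abstract}

{\small\noindent{\it Keywords:} Richards equation, root water uptake, non-periodic homogenization, metric graphs, $L^1$-contraction

\noindent{\it MSC codes:} 35B27, 35K65, 35R02, 76S05}

\section{Introduction}

Crop and land surface models have to predict how fast plants dry the soil and when the soil ceases to meet their demand. They describe the soil by the Richards equation~\cite{Richards} and the roots by a sink term. In mechanistic models this term has two ingredients. One is the hydraulic architecture of the root system, a network with axial and radial conductances~\cite{Couvreur,Doussan}. The other is the resistance of the soil next to each root, which limits uptake in dry soil. Following Gardner~\cite{Gardner} and Cowan~\cite{Cowan}, it is computed as if each root segment were a single cylinder in steady radial flow, and this gives a nonlinear law for the matric flux potential~\cite{deJong}. Models combining the two ingredients are developed in~\cite{Leitner,Vanderborght}. The approach is supported by formal asymptotics~\cite{Roose} and by numerical comparison~\cite{Koch}, while simulations indicate that clumping of roots reduces uptake~\cite{Tardieu}. To our knowledge, it has not been derived rigorously from the flow around the roots.

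The aim of this paper is to give such a derivation for general root systems and to determine for which of them the model is correct. Our starting point is the work of Mair and Ptashnyk~\cite{MP}, who homogenized coupled Richards equations for bulk soil, rhizosphere and root tissue. Their roots are vertical, unbranched and periodically arranged, the radius is comparable to the spacing, and the soil conductivity is of order one. The resulting sink is linear in the pressure difference, and the soil resistance does not appear in it. They propose locally periodic root systems as the next step.

A resistance of the surrounding medium is familiar in homogenization as the strange term produced by small holes~\cite{CM}; see~\cite{Diaz} for nonlinear boundary conditions. The closest result of this kind is due to King, K\"ory and Ptashnyk~\cite{KKP}, who obtained an implicit uptake law for linear diffusion around a periodic array of thin parallel root hairs. Random spherical holes that may cluster were treated for the Dirichlet problem in~\cite{GHV}, and the reduction of a thin cylinder to a line source was analysed in~\cite{LZ}. These results do not cover dense branched networks or conductivities that depend on the pressure.

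We consider roots with typical spacing $\ve$ and radius at most $\eta\ve$, in a soil whose conductivity has magnitude $\kappa\in(0,1]$. No scaling relation is imposed between $\ve$, $\eta$ and $\kappa$. There are three main results. Theorem~\ref{thm:main} bounds the error of the macroscopic model for every network of bounded density. The arrangement of the roots enters only through the amount of root length that lies close to another segment, to a segment end or to the boundary. Theorem~\ref{thm:iff} shows that, for equal radii and $\eta\to0$, the model is asymptotically exact \emph{if and only if}, for every $\alpha>0$, a vanishing fraction of the root length lies within distance $\ve\eta^\alpha$ of another root. Theorem~\ref{thm:stand} treats $N=\ve^{-2}$ independent random plants and gives the homogenized equations in all regimes. The sink is linear, as in~\cite{MP}, when the soil resistances vanish in the limit. It is nonlinear when $\kappa$ is of order $\ve^2\log(1/\eta)$, so in dry soil the effect does not require exponentially thin roots.

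The compactness methods of~\cite{MP} are not available here. There is no unit cell, the gradient bounds degenerate as $\kappa\to0$, and touching roots can create cusps and closed pockets, so the soil need not be an extension domain. We compare the two models directly, one implicit time step at a time. The comparison uses $L^1$-contraction, following Otto~\cite{Otto} and nonlinear semigroup theory~\cite{Benilan,CL}. Around well separated parts of the roots we insert a corrector, which is the logarithmic profile of~\cite{CM} composed with the inverse Kirchhoff transforms of the two soils. The other parts are treated as an error, in the spirit of~\cite{GHV}. To show that the roots do not obstruct the flow we regard their surface as a crack and apply a theorem of Cagnetti, Chambolle and Scardia~\cite{CCS}.

Section~\ref{sec:model} introduces the models. Section~\ref{sec:wp} proves their well-posedness, with estimates that do not depend on the geometry. The three main theorems are proved in Section~\ref{sec:macro}, and admissible constitutive functions are listed in the Appendix.

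\section{Formulation of microscopic and macroscopic models}\label{sec:model}

Let $\Omega=(0,L_1)\times(0,L_2)\times(-L_3,0)$ and let $\Gamma$ be the union of its top and bottom faces. A \emph{root system} is a finite metric graph $\Lambda$ with a continuous map $X:\Lambda\to\overline\Omega$ that sends each edge isometrically onto a straight segment. The graph may describe one plant or many, and $X$ need not be injective. The total length is of order $\ve^{-2}$, and we put $d\mu=\ve^2ds$ on $\Lambda$. Each edge carries four constants: the root radius $r$, the rhizosphere radius $\varrho\ge r$, the radial conductance $k$ and the axial conductance $c$. The roots, the soil, the bulk soil and the rhizosphere are
\[
\begin{aligned}
P&=\{x: |x-X(s)|\le r(s)\text{ for some }s\in\Lambda\}, & S&=\Omega\setminus P,\\
B&=\{x\in\Omega: |x-X(s)|>\varrho(s)\text{ for all }s\in\Lambda\}, & R&=S\setminus B.
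\end{aligned}
\]
Consider the circle of radius $r(s)$ about $X(s)$ in the plane normal to the edge. Its exposed part, lying in $\Omega\cap\partial S$, is denoted by $\mathcal C(s)$.

The unknowns are the total heads $u$ in the soil and $p$ in the xylem. The pressure head in the soil is $u-x_3$, so gravity is contained in the dependence of the constitutive functions on $x$. Let $(\theta_S,K_S,a)$ equal $(\theta_B,K_B,\kappa)$ in $B$ and $(\theta_R,K_R,\kappa_R)$ in $R$. The \emph{microscopic model} is
\begin{equation}\label{micro}
\begin{aligned}
\partial_t\theta_S(x,u)-\nabla\cdot(aK_S(x,u)\nabla u)&=0&&\text{in }S,\\
-aK_S(x,u)\nabla u\cdot\nu&=\frac{\ve^2k}{2\pi r}(u-p(s))&&\text{on }\mathcal C(s),\ s\in\Lambda,\\
-aK_S(x,u)\nabla u\cdot\nu&=\kappa f(x,u)&&\text{on }\Gamma\setminus P,\\
\partial_t\theta_P(s,p)-\partial_s(cK_P(s,p)\partial_sp)&=\frac{k}{2\pi r}\int_{\mathcal C(s)}(u-p)\,dl&&\text{on the edges of }\Lambda,
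\end{aligned}
\end{equation}
with zero flux on the rest of $\partial S$. Head and flux are continuous between $B$ and $R$, and the fluxes are added where root surfaces coincide. The head $p$ is continuous on $\Lambda$, and
\begin{equation}\label{vertex}
\ve^2\sum_{e\ni v}cK_P\,\partial_ep=\beta_v\cT_v(p)\quad\text{at each vertex }v,\qquad (u,p)|_{t=0}=(u_0,p_0).
\end{equation}
Here $\partial_e$ is the derivative along $e$ away from $v$, $\cT_v$ is a transpiration law, and the weight $\beta_v\ge0$ vanishes unless $v$ is a root collar. We write $\beta=\sum_v\beta_v\delta_v$.

\begin{remark}
The flux through the root surface is scaled as in~\cite{MP}, while the xylem is described on the root axes as in~\cite{Doussan,Koch}. Time is measured on the scale of uptake. The number $\kappa/\ve^2$ is then the ratio of the soil conductivity to the radial conductance of a unit length of root. It is large in wet soil and small in very dry soil.
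\end{remark}

The resistances of the bulk soil and of the rhizosphere are
\[
\gamma_B(s)=\frac{\ve^2}{2\pi\kappa}\log\frac{\ve}{\varrho(s)},\qquad
\gamma_R(s)=\frac{\ve^2}{2\pi\kappa_R}\log\frac{\varrho(s)}{r(s)},\qquad \gamma=\gamma_B+\gamma_R .
\]
The \emph{Gardner--Cowan law} $q=Q(x,s,u,p)$ is obtained by eliminating the intermediate heads $w_1,w_2$ from
\begin{equation}\label{law}
\gamma_B\,q=\int_{w_2}^{u}K_B(x,z)\,dz,\qquad \gamma_R\,q=\int_{w_1}^{w_2}K_R(x,z)\,dz,\qquad q=k(w_1-p).
\end{equation}
Partition $\overline\Omega$ into boxes $Y$ with sides in $[\ell,2\ell]$, where $\ell\ge\ve$, and let $Y(s)$ be the box containing $X(s)$. The \emph{macroscopic model} is
\begin{equation}\label{macro}
\begin{aligned}
\partial_t\theta_B(x,u)-\kappa\nabla\cdot(K_B(x,u)\nabla u)&=-\frac1{|Y|}\int_{X^{-1}(Y)}Q(x,s,u(x),p(s))\,d\mu(s),\quad x\in Y,\\
\partial_t\theta_P(s,p)-\partial_s(cK_P(s,p)\partial_sp)&=\frac1{|Y(s)|}\int_{Y(s)}Q(x,s,u(x),p(s))\,dx .
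\end{aligned}
\end{equation}
The first equation holds in all of $\Omega$, with outward flux $\kappa f(x,u)$ on $\Gamma$ and zero flux on the lateral faces. Conditions~\eqref{vertex} are retained.

A \emph{stand} is the disjoint union of $N$ independent copies $\omega_1,\dots,\omega_N$ of a random plant, with $\ve=N^{-1/2}$. A plant $\omega$ is a connected root system $(\Lambda_\omega,X)$ with one collar, together with its radii, conductances, constitutive functions and initial head. These are Borel functions on a standard probability space with measure $\mathbb P$. Each collar of the stand has weight $1/N$. Put $d\bar\mu=ds\,d\mathbb P(\omega)$ on $\{(\omega,s):s\in\Lambda_\omega\}$, so that the push-forward $X_\#\bar\mu$ is the mean root length density. The \emph{homogenized model}, for $u(t,x)$ and $p(t,\omega,s)$, is
\begin{equation}\label{hom}
\begin{aligned}
\partial_t\theta_B(x,u)-\kappa\nabla\cdot(K_B(x,u)\nabla u)&=-X_\#(q\bar\mu)&&\text{in }\Omega,\\
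\partial_t\theta_P(s,p)-\partial_s(cK_P(s,p)\partial_sp)&=q=Q(X(s),s,u(X(s)),p)&&\text{on }\Lambda_\omega,\text{ for a.e. }\omega.
\end{aligned}
\end{equation}
The boundary and initial conditions are as before. In particular $\sum_ecK_P\partial_ep$ equals $\cT(p)$ at the collar and zero at the other vertices.

\section{Existence and uniqueness results}\label{sec:wp}

We fix $C_0\ge1$ and $T>0$. Throughout, $C$ and the constants implied by $O(\cdot)$ depend only on $C_0$, $T$ and $\Omega$.

\begin{assumption}\label{ass}
Let $I=[u_-,u_+]\subset[-C_0,C_0]$, $0<\eta\le1/3$ and $0<\ve\le\ell\le\frac12\min\{1,L_1,L_2,L_3\}$.
\begin{itemize}
\item[(A1)] Every edge has length at least $\ve$, $0<r\le\varrho\le\eta\ve$, $\mu(\Lambda)\le C_0$ and $\sum_v\beta_v\le C_0$.
\item[(A2)] $0<\kappa_R\le\kappa\le1$, $0\le k\le C_0$ and $c\ge\ve^2$.
\item[(A3)] For heads in $I$, the functions $\theta_J$, $K_J$ ($J=B,R,P$), $f$ and $\cT_v$ are bounded by $C_0$ and are $C_0$-Lipschitz in the head and in $x$. They are measurable in $s$. Each $\theta_J$ is strictly increasing in the head and $K_J\ge1/C_0$. The functions $f$ and $\cT_v$ are non-decreasing in the head, non-positive at $u_-$ and non-negative at $u_+$.
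\item[(A4)] $u_0\in H^1(\Omega)$ and $p_0\in H^1(\Lambda)$ take values in $I$, and $\kappa\int_\Omega|\nabla u_0|^2dx$ and $\int_\Lambda c|p_0'|^2d\mu$ are at most $C_0$.
\item[(A5)] In the case of a stand, every plant has total length at most $C_0$ and edges of length at least $1/C_0$, and satisfies $\int c|p_0'|^2ds\le C_0$ and $\dist_{\Lambda_\omega}(s,s')\le C_0|X(s)-X(s')|$. Moreover $X_\#\bar\mu\le C_0\,dx$.
\end{itemize}
\end{assumption}

Outside $I$ we extend $\theta_J$ with slope one and the other functions by constants. We put
\begin{equation}\label{sigma}
\sigma=\Big(\frac\kappa{\ve^2}+\log\frac1\eta\Big)^{-1/2}\le1,\qquad q_*=\frac{\kappa\sigma^2}{\ve^2}\le1 .
\end{equation}
Thus $\sigma\to0$ as $\eta\to0$, uniformly in $\kappa$ and $\ve$. From $\varrho\le\eta\ve$ and $q_*\le\sqrt{q_*}$ we obtain
\begin{equation}\label{qstar}
\frac1{1+\gamma}\le2\pi q_*,\qquad \frac{q_*}{\sqrt\kappa}\le\frac\sigma\ve .
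\end{equation}

\begin{lemma}\label{lem:Q}
System~\eqref{law} has a unique solution, continuous in $(\gamma_B,\gamma_R)$. The function $Q$ is non-decreasing in $u$, non-increasing in $p$, and zero for $u=p$. Its Lipschitz constant in $(u,p)$ is at most $C/(1+\gamma)$. For $u,p\in I$ the same bound holds for $|Q|$ and for the Lipschitz constant in $x$.
\end{lemma}

\begin{proof}
Define $w_2$ and $w=w(x,u,A,A')$ by
\begin{equation}\label{w}
\int_{w_2}^uK_B(x,z)\,dz=A,\qquad\int_w^{w_2}K_R(x,z)\,dz=A'.
\end{equation}
The derivatives $\partial_uw$, $-\partial_Aw$ and $-\partial_{A'}w$ lie in $[C_0^{-4},C_0^4]$, and the Lipschitz constant of $w$ in $x$ is at most $C(|A|+|A'|)$. System~\eqref{law} reads $q-k\,w(x,u,\gamma_Bq,\gamma_Rq)+kp=0$. The derivative of the left side in $q$ is at least $(1+k\gamma)/C$. All assertions follow, since $k/(1+k\gamma)\le C/(1+\gamma)$.
\end{proof}

The three models have a common weak form. For $U=(u,p)$ and $\Psi=(\phi,\psi)$ let $\Theta(U)=(\theta_S(x,u),\theta_P(s,p))$ and
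\[
\la U,\Psi\ra=\int_Su\phi\,dx+\int p\psi\,d\mu,\qquad [U]^2=\int_Sa|\nabla u|^2dx+\int c|p'|^2d\mu .
\]
We write $\|\cdot\|$ for the norm of $L^1(S)\times L^1(\mu)$ and $\|\cdot\|_\beta$ for that of $L^1(\beta)$. Set $\cA=\cA_1+\cA_0$, where
\[
\begin{aligned}
\cA_1(U,\Psi)&=\int_SaK_S(x,u)\nabla u\cdot\nabla\phi\,dx+\int cK_P(s,p)p'\psi'\,d\mu,\\
\cA_0(U,\Psi)&=\int j\big(x,s,u(x),p(s)\big)\big(\phi(x)-\psi(s)\big)d\Pi(x,s)+\kappa\int_{\Gamma\setminus P}f(x,u)\phi+\int\cT(p)\psi\,d\beta .
\end{aligned}
\]
For~\eqref{micro}, $j=k(u-p)$ and $d\Pi=(2\pi r)^{-1}dl|_{\mathcal C(s)}\,d\mu(s)$. For~\eqref{macro} we take $P=R=\emptyset$, $j=Q$ and $d\Pi=|Y(s)|^{-1}dx|_{Y(s)}\,d\mu(s)$. For~\eqref{hom} we take $P=R=\emptyset$ and $j=Q$, replace $\mu$ by $\bar\mu$ and $\beta$ by the measure $\mathbb P$ on the collars, and let $\Pi=(X,\mathrm{id})_\#\bar\mu$. In each case all the measures have mass at most $C$.

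The energy space is $V=V_S\times V_P$. Here $V_S$ is the completion of the Lipschitz functions on $\overline\Omega$ for the squared norm
\[
\int_S(u^2+a|\nabla u|^2)\,dx+\kappa\int_{\Gamma\setminus P}u^2+\int u^2d\Pi .
\]
It equals $H^1(\Omega)$ for~\eqref{macro} and~\eqref{hom}, and $H^1(S)$ for~\eqref{micro} if $S$ is a Lipschitz domain. In general an element of $V_S$ is a function in $H^1(S)$ together with its boundary values, and inequalities and truncations refer to both. The space $V_P$ consists of the functions that are $H^1$ on each plant and have $\int(p^2+c|p'|^2)d\mu<\infty$.

\begin{definition}
A weak solution is a function $U\in L^2(0,T;V)$ with values in $I$ such that
\[
\int_0^T\Big(\la\Theta(U_0)-\Theta(U),\partial_t\Psi\ra+\cA(U,\Psi)\Big)dt=0
\]
for all $\Psi\in H^1(0,T;V)$ with $\Psi(T)=0$, where $U_0=(u_0,p_0)$.
\end{definition}

For $0<\tau\le1$ the Rothe approximations $U_n=(u_n,p_n)\in V$ are defined by
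\begin{equation}\label{rothe}
\tau^{-1}\la\Theta(U_n)-\Theta(U_{n-1}),\Psi\ra+\cA(U_n,\Psi)=0\qquad\text{for all }\Psi\in V .
\end{equation}
We need a form of $L^1$-contraction that tolerates residuals in the dual of the energy space.

\begin{lemma}\label{lem:stab}
Let $U_n$ satisfy~\eqref{rothe}. Let $\tilde U=(\tilde u,\tilde p)\in V$, $G\ge\max\{\tau^{-1/2},[\tilde U]\}$, and let $g$ be integrable. Suppose that
\begin{equation}\label{resid}
\big|\tau^{-1}\la\Theta(\tilde U)-g,\Psi\ra+\cA(\tilde U,\Psi)\big|\le e_1+e_2[\Psi]\qquad\text{for all }\Psi\in V\text{ with }|\phi|,|\psi|\le1 .
\end{equation}
Then
\[
\|\Theta(U_n)-\Theta(\tilde U)\|+\tau\|\cT(p_n)-\cT(\tilde p)\|_\beta\le\|\Theta(U_{n-1})-g\|+\tau(e_1+CGe_2).
\]
\end{lemma}

\begin{proof}
Let $\sgn_\delta z=\max\{-1,\min\{1,z/\delta\}\}$. For $U,\tilde U\in V$ and $\Psi=\sgn_\delta(U-\tilde U)$ we claim that
\begin{equation}\label{kato}
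\begin{aligned}
\la\Theta(U)-\Theta(\tilde U),\Psi\ra&\ge\|\Theta(U)-\Theta(\tilde U)\|-C\delta,\\
\cA(U,\Psi)-\cA(\tilde U,\Psi)&\ge\frac{\delta}{2C_0}[\Psi]^2+\|\cT(p)-\cT(\tilde p)\|_\beta-C\delta\big(1+[\tilde U]^2\big).
\end{aligned}
\end{equation}
For the terms with $\Theta$, $f$ and $\cT$ this follows from monotonicity and Lipschitz continuity. Where $\nabla\phi\ne0$ we have $|u-\tilde u|\le\delta$ and $\nabla(u-\tilde u)=\delta\nabla\phi$. Hence
\[
\big(K_S(x,u)\nabla u-K_S(x,\tilde u)\nabla\tilde u\big)\cdot\nabla\phi\ge\frac\delta{C_0}|\nabla\phi|^2-C_0\delta|\nabla\tilde u||\nabla\phi|,
\]
and Young's inequality applies. The xylem term is identical. Finally, $j(u,p)-j(\tilde u,\tilde p)=\alpha(u-\tilde u)-\alpha'(p-\tilde p)$ with $0\le\alpha,\alpha'\le C$. The product $(u-\tilde u)(\phi-\psi)$ is non-negative if $|u-\tilde u|\ge\delta$ and is at least $-\delta$ otherwise. The same holds for $(p-\tilde p)(\psi-\phi)$. This proves~\eqref{kato}.

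Take $U=U_n$ and use this $\Psi$ in~\eqref{rothe} and~\eqref{resid}. After absorbing $e_2[\Psi]$ we obtain the assertion with $C(e_2^2/\delta+\delta G^2)$ in place of $CGe_2$. Choose $\delta=e_2/G$, or let $\delta\to0$ if $e_2=0$.
\end{proof}

\begin{theorem}\label{thm:wp}
Under Assumption~\ref{ass}, each of the three models has a unique weak solution $U$, and $\Theta(U)$ is continuous in time with values in $L^1$. The Rothe approximations exist and take values in $I$. For $t\in[0,T]$ and $n=\lceil t/\tau\rceil$,
\begin{equation}\label{rothe-error}
\|\Theta(U(t))-\Theta(U_n)\|+\Big\|\int_0^t\cT(p)\,dt'-\tau\sum_{i=1}^n\cT(p_i)\Big\|_\beta\le C\tau^{1/4}.
\end{equation}
\end{theorem}

\begin{proof}
The methods are those of~\cite{AL,Benilan,Otto}. We give the argument because $S$ is irregular and the uniformity of~\eqref{rothe-error} is essential.

\emph{Step 1: the Rothe scheme.} Suppose that $U_{n-1}$ takes values in $I$. Let
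\[
\mathcal N(U,\Psi)=\int(u\phi+p\psi)\,d\Pi+\kappa\int_{\Gamma\setminus P}u\phi+\int p\psi\,d\beta
\]
and let $L$ exceed the Lipschitz constants of $j$, $f$ and $\cT$. Starting from $W_0=(u_-,u_-)$, solve
\begin{equation}\label{iter}
\tau^{-1}\la\Theta(W_{i+1})-\Theta(U_{n-1}),\Psi\ra+(\cA_1+L\mathcal N)(W_{i+1},\Psi)=(L\mathcal N-\cA_0)(W_i,\Psi).
\end{equation}
This splits into one problem for the soil and one for each plant. If the argument of $K_S$ or $K_P$ is frozen at an $I$-valued function, each problem is solved by minimising a strictly convex coercive functional. The truncation of the minimiser to $I$ depends continuously in $L^2$ on the frozen function. It ranges in a compact subset of $L^2$, by boundedness and the local Rellich theorem. Schauder's theorem therefore gives a solution.

Testing a difference of two such equations with the positive part of $\sgn_\delta$ and letting $\delta\to0$ gives a comparison principle. In particular the solutions are unique. For~\eqref{hom} they are Borel in $\omega$, since the solution map has a Borel graph. For $\Psi\ge0$ the right side of~\eqref{iter} is non-decreasing in $W_i$. By (A3) the constants $u_-$ and $u_+$ are a subsolution and a supersolution whenever $W_i$ takes values in $I$. Thus $W_i$ increases, stays in $I$ and is bounded in $V$. Its limit solves~\eqref{rothe}.

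Let $H(U)=\int_{U_0}^U(z-U_0)\partial_z\Theta\,dz$, componentwise. Then $H(U)\ge|\Theta(U)-\Theta(U_0)|^2/(2C_0)$ and $H(U_n)-H(U_{n-1})\le(\Theta(U_n)-\Theta(U_{n-1}))(U_n-U_0)$. Testing~\eqref{rothe} with $U_n-U_0$ and summing gives
\begin{equation}\label{energy}
\|\Theta(U_n)-\Theta(U_0)\|^2+\tau\sum_{i=1}^n[U_i]^2\le Cn\tau .
\end{equation}

\emph{Step 2: existence.} Consider the pairs $(\Theta(U),g)$ with $U\in V$ taking values in $I$, $g$ bounded and $\cA(U,\cdot)=\la g,\cdot\ra$. By~\eqref{kato} they form an accretive operator in $L^1$. By Step~1 its resolvents are defined on the closure of its domain, and by~\eqref{energy} this closure contains $\Theta(U_0)$. Under these conditions the Crandall--Liggett theorem~\cite{CL} states that $\Theta(U_{\lceil t/\tau\rceil})$ converges in $L^1$ as $\tau\to0$, uniformly on $[0,T]$, to a continuous limit.

Since $\Theta$ is strictly increasing, $U_{\lceil t/\tau\rceil}$ converges strongly in $L^2$. By~\eqref{energy} it also converges weakly in $L^2(0,T;V)$. The multiplicative trace inequality gives strong convergence at the collars and locally on the flat, relatively open set $\Gamma\setminus P$. In~\eqref{micro} the function $j$ is linear, and in the other models the first marginal of $\Pi$ has a bounded density. We can therefore pass to the limit in every term of~\eqref{rothe}.

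\emph{Step 3: the error estimate and uniqueness.} Let $U$ be any weak solution. Put $y(t)=(\Theta(U(t)),\int_0^t\cT(p)\,dt')$ and $y_n=(\Theta(U_n),\tau\sum_{i=1}^n\cT(p_i))$, and let $g_n(t)=|y(t)-y_n|$, where $|\cdot|$ is the sum of the two $L^1$ norms. Test the equation with time averages of $\Psi=\sgn_\delta(U-U_n)$, as in~\cite{Otto} and~\cite[Section~3]{MP}. This gives
\[
\frac d{dt}\Big\la\int_{U_n}^U\sgn_\delta(z-U_n)\,\partial_z\Theta\,dz,1\Big\ra+\cA(U,\Psi)\le0
\]
in distributions on $[0,T)$, with the initial value determined by $U_0$. We use~\eqref{rothe} for $\cA(U_n,\Psi)$, apply~\eqref{kato} and let $\delta\to0$, to obtain
\[
\frac d{dt}\|\Theta(U)-\Theta(U_n)\|+\|\cT(p)-\cT(p_n)\|_\beta\le\frac{\|\Theta(U)-\Theta(U_{n-1})\|-\|\Theta(U)-\Theta(U_n)\|}\tau .
\]
For the second components $z,z_n$ of $y,y_n$ we have $z'=\cT(p)-\cT(p_n)+(z_n-z_{n-1})/\tau$. Hence
\[
\frac d{dt}\|z-z_n\|_\beta\le\|\cT(p)-\cT(p_n)\|_\beta+\frac{\|z-z_{n-1}\|_\beta-\|z-z_n\|_\beta}\tau.
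\]
Adding the two inequalities and using~\eqref{energy} yields
\begin{equation}\label{gn}
g_n'\le(g_{n-1}-g_n)/\tau,\qquad g_n(0)\le C\sqrt{n\tau},\qquad 1\le n\le\lceil T/\tau\rceil .
\end{equation}
In particular $g_1'\le|y_1-y_0|/\tau$, so $g_0(t)\le C(\sqrt\tau+t/\sqrt\tau)$. As $g_0$ does not depend on $\tau$, it follows that $g_0(t)\le C\sqrt t$. The functions $h_n(t)=(t-n\tau)^2+\tau t$ satisfy $h_n'=(h_{n-1}-h_n)/\tau$. By concavity $h_n^{1/4}$ is a supersolution of~\eqref{gn}, and induction on $n$ gives $g_n\le Ch_n^{1/4}$. This proves~\eqref{rothe-error} for every weak solution, and hence also uniqueness.
\end{proof}

\begin{remark}\label{rem:limit}
The proof uses only that $Q$ is Lipschitz and monotone in $(u,p)$ and vanishes for $u=p$. Lemma~\ref{lem:stab} and Theorem~\ref{thm:wp} therefore hold for~\eqref{hom} with any measurable $\gamma_B,\gamma_R\in[0,\infty]$, where $Q=0$ if $\gamma=\infty$. They also hold for $\kappa=0$, with $V_S=L^2(\Omega)$.
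\end{remark}

\section{Derivation of macroscopic model}\label{sec:macro}

From now on $U^\ve=(u^\ve,p^\ve)$ is the solution of~\eqref{micro} and $U=(u,p)$ is that of~\eqref{macro} or~\eqref{hom}. For a stand, $p$ is evaluated on the $i$th plant as $p(t,\omega_i,\cdot)$. The symbols $\Theta$, $\cA$, $[\cdot]$ and $\|\cdot\|$ refer to the microscopic model unless stated otherwise. The error in the water contents and in the cumulative transpiration is
\[
\cE(t)=\|\Theta(U^\ve(t))-\Theta(U(t))\|+\Big\|\int_0^t\big(\cT(p^\ve)-\cT(p)\big)dt'\Big\|_\beta\le C .
\]
Two geometric quantities will be used. The density $D\ge1$ is the largest number of edges whose images meet one ball of radius $\ve$. The separation $d(s)$ is the distance from $X(s)$ to the union of $\partial\Omega$, the endpoints of its own segment, and the images of all other edges. It is $1$-Lipschitz on each edge.

\begin{lemma}\label{lem:grad}
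The Rothe approximations of~\eqref{macro} with $D\le C_0$, and those of~\eqref{hom}, are Lipschitz in $\Omega$ and on each plant for $n\ge1$. Moreover
\[
\kappa\|\nabla u_n\|_{L^\infty(\Omega)}^2+\int_\Lambda c|p_n'|^2d\mu\le C/\tau .
\]
\end{lemma}

\begin{proof}
The function $(cK_Pp_n')'$ is bounded on each edge, so $p_n$ is Lipschitz. Its energy bound follows by testing the equation of each plant with $p_n$. The first marginal of $\Pi$ has density at most $C$, so $|\kappa\nabla\cdot(K_B(x,u_n)\nabla u_n)|\le C/\tau$. Reflect evenly in the lateral faces and rescale $x$ by $\sqrt{\kappa\tau}\le1$. We obtain a bounded solution of a uniformly elliptic equation with bounded right side in a slab of thickness at least $L_3$. The coefficient and the conormal data are bounded and Lipschitz in $(x,u)$, uniformly in all parameters. The local $C^{1,\alpha}$ estimate for bounded solutions of such conormal problems~\cite{Lieberman} bounds the rescaled gradient by $C$.
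\end{proof}

For $\phi\in H^1(\R^3)$ let $\phi_\rho(s)$ be its mean over the circle of radius $\rho$ about $X(s)$ normal to the edge, and let $\Delta(s,\rho)$ be the disc bounded by this circle. We put
\[
\phi^\lambda(s)=\frac2\lambda\int_{\lambda/2}^\lambda\phi_\rho(s)\,d\rho,\qquad\|\phi\|_\kappa^2=\int_{\R^3}(\phi^2+\kappa|\nabla\phi|^2)\,dx .
\]

\begin{lemma}\label{lem:avg}
For $\lambda\le\lambda'$ and a.e.\ $s$,
\begin{equation}\label{log}
|\phi^\lambda(s)-\phi^{\lambda'}(s)|^2\le\log(2\lambda'/\lambda)\int_{\Delta(s,\lambda')}|\nabla\phi|^2 .
\end{equation}
If a measure $\Sigma$ on $\{(x,x'):|x-x'|\le h\}$ has mass at most $C$ and both marginals at most $C\,dx$, then
\begin{equation}\label{transport}
\int|\phi(x)-\phi(x')|\,d\Sigma\le Ch\|\nabla\phi\|_{L^2(\R^3)} .
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{log}, integrate $\partial_\rho\phi_\rho$ and use the Cauchy--Schwarz inequality with weight $\rho$. For~\eqref{transport}, tile $\R^3$ by cubes of side $h$. If $x$ lies in a cube, then $x$ and $x'$ lie in the tripled cube. Comparing both values with the mean over that cube, Poincar\'e's inequality gives $\int|\phi(x)-\phi(x')|^2d\Sigma\le Ch^2\|\nabla\phi\|_{L^2}^2$.
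\end{proof}

The next lemma replaces the extension operator. It allows the function to be changed on a small set, and it needs no separation of the roots.

\begin{lemma}\label{lem:ext}
Let $D\eta$ be smaller than a suitable absolute constant. For every Lipschitz $\phi:\overline\Omega\to[-1,1]$ there are $\hat\phi\in H^1(\R^3)$ and a set $E$ with $\Omega\setminus B\subset E\subset\Omega$, such that $|\hat\phi|\le1$, $\hat\phi=\phi$ in $\Omega\setminus E$, and
\begin{gather}
|E|\le CD\eta,\qquad\|\nabla\hat\phi\|_{L^2(\Omega)}\le C\|\nabla\phi\|_{L^2(B)},\qquad\|\hat\phi\|_\kappa\le C\big(1+\sqrt\kappa\|\nabla\phi\|_{L^2(B)}\big),\label{ext1}\\
\mathcal H^2(\Gamma\cap P)+\int_\Gamma|\phi-\hat\phi|\le CD\eta+C\sqrt{D\eta}\,\|\nabla\phi\|_{L^2(B)} .\label{ext2}
\end{gather}
\end{lemma}

\begin{proof}
We use~\cite[Theorem~4.1]{CCS} in the following form. Let $Y\subset\R^3$ be a cube and let $\mathbf w\in SBV(Y;\R^3)$ have square integrable approximate gradient and a jump set $J_{\mathbf w}$ of finite area. Then there is $\mathbf v\in H^1(Y;\R^3)$ with
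\[
|\{\mathbf v\ne\mathbf w\}|\le C\,\mathcal H^2(J_{\mathbf w})^{3/2},\qquad\|e(\mathbf v)\|_{L^2(Y)}\le C\|e(\mathbf w)\|_{L^2(Y)},
\]
where $e$ is the symmetric part of the approximate gradient and $C$ is absolute.

Let $H$ be the closed $\eta\ve$-neighbourhood of $X(\Lambda)$, so that $\Omega\setminus H\subset B$. If $Y\subset\Omega$ is a cube of side $\ve$, then $\mathcal H^2(\partial H\cap Y)\le CD\eta\ve^2$ and $|H\cap Y|\le CD\eta\ve^3$. Apply the theorem to $\mathbf w=(\phi1_{Y\setminus H},0,0)$. By Korn's inequality, $\nabla\mathbf v$ differs from a constant matrix by at most $C\|\nabla\phi\|_{L^2(Y\setminus H)}$ in $L^2(Y)$. Since $\nabla\mathbf v=\nabla\mathbf w$ on at least half of $Y$, the constant matrix obeys the same bound. Let $v_Y$ be the first component of $\mathbf v$, truncated to $[-1,1]$. Then $\|\nabla v_Y\|_{L^2(Y)}\le C\|\nabla\phi\|_{L^2(Y\setminus H)}$, and $v_Y=\phi$ outside a set $E_Y\supset H\cap Y$ of volume at most $CD\eta\ve^3$.

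Cover $\Omega$ by such cubes, centred on a rectangular grid with spacings in $[\ve/8,\ve/4]$. The multilinear hat functions of the grid, continued as constants in the directions normal to $\partial\Omega$, form a subordinate partition of unity $\chi_Y$ with $|\nabla\chi_Y|\le C/\ve$. Put $\hat\phi=\sum\chi_Yv_Y$ and $E=\bigcup E_Y$. For neighbouring cubes, $v_Y-v_{Y'}$ vanishes on at least half of the box $Y\cap Y'$. Poincar\'e's inequality gives
\[
\|v_Y-v_{Y'}\|_{L^2(Y\cap Y')}\le C\ve\big(\|\nabla v_Y\|_{L^2(Y)}+\|\nabla v_{Y'}\|_{L^2(Y')}\big).
\]
On the support of $\chi_{Y'}$ we have $\nabla\hat\phi=\sum_Y\chi_Y\nabla v_Y+\sum_Y(v_Y-v_{Y'})\nabla\chi_Y$. This proves~\eqref{ext1}, after $\hat\phi$ is extended beyond $\Omega$ by reflection and a fixed cut-off.

For $x\in\Gamma$ consider the vertical segment of length $\ve$ from $x$ into $\Omega$. The points whose segment meets $H$, or lies in $E$ up to a null set, have total area at most $CD\eta$, by the bounds in each cube. For almost every other $x$ the segment lies in $B$ and $\phi-\hat\phi$ vanishes somewhere on it. Then $|\phi-\hat\phi|(x)$ is at most the integral of $1_E|\partial_3(\phi-\hat\phi)|$ along the segment. Integration over $\Gamma$ and~\eqref{ext1} give~\eqref{ext2}.
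\end{proof}

We now compare one time step of the two models. Fix an absolute constant $M_0\ge8$ such that Lemma~\ref{lem:ext} applies when $D\eta\le M_0^{-3}$. Let
\begin{equation}\label{M}
M_0\le M\le(D\eta)^{-1/3},\qquad\lambda=\ve/M,\qquad b=\mu\{d<4\lambda\}.
\end{equation}
Then $\varrho\le\lambda/M^2$. Let $U_n^\ve$ and $U_n$ be the Rothe approximations of $U^\ve$ and $U$. Fix $n\ge1$ and abbreviate $(u,p)=U_n$ and $q(s)=Q(X(s),s,u(X(s)),p(s))$. The terms of the macroscopic scheme other than the exchange term are
\[
\begin{aligned}
\cB(\phi,\psi)={}&\int_\Omega\Big(\frac{\theta_B(x,u)-\theta_B(x,u_{n-1})}\tau\,\phi+\kappa K_B(x,u)\nabla u\cdot\nabla\phi\Big)dx+\kappa\int_\Gamma f(x,u)\phi\\
&+\int_\Lambda\Big(\frac{\theta_P(s,p)-\theta_P(s,p_{n-1})}\tau\,\psi+cK_P(s,p)p'\psi'\Big)d\mu+\int\cT(p)\psi\,d\beta .
\end{aligned}
\]
Choose $G=C\tau^{-1/2}\ge\tau^{-1/2}$ so that the bound in Lemma~\ref{lem:grad} is at most $G^2$.

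\begin{lemma}\label{lem:step}
Assume~\eqref{M} and the hypotheses of Lemma~\ref{lem:grad}. Let $\xi\ge\sigma\sqrt{\log M}$ be such that
\begin{equation}\label{consist}
\Big|\cB(\phi,\psi)+\int_\Lambda q\,(\phi^\lambda-\psi)\,d\mu\Big|\le\xi\,(G+\|\phi\|_\kappa)
\end{equation}
for all $\phi\in H^1(\R^3)$ and $\psi\in H^1(\Lambda)$ with $|\phi|,|\psi|\le1$. Then
\[
\|\Theta(U_n^\ve)-\Theta(U_n)\|+\tau\|\cT(p_n^\ve)-\cT(p_n)\|_\beta\le\|\Theta(U_{n-1}^\ve)-\Theta(U_{n-1})\|+C\tau\Big(b+\frac{G^2}M+G\xi\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the corrector.} Let $\mathcal U$ be the union of the open discs $\Delta(s,\lambda)$ with $d(s)>3\lambda$. These discs are disjoint, and each is at distance at least $2\lambda$ from $\partial\Omega$ and from the other edges. A point of $\mathcal U$ therefore has a unique axial coordinate $s$ and radial coordinate $\rho$. Within $\mathcal U$ the sets $P$, $R$, $B$ are given by $\rho\le r$, $r<\rho\le\varrho$ and $\rho>\varrho$. By (A1),
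\begin{equation}\label{small}
|\mathcal U\cup R|\le CM^{-2}.
\end{equation}
Let $\chi(t)=\min\{1,(2-2t)_+\}$, $\zeta(s)=\min\{1,(d(s)/\lambda-3)_+\}$ and $m=\zeta q$. In $\mathcal U$ put
\begin{gather*}
u^*=u+\zeta(s)\chi(\rho/\lambda)\big(u(X(s))-u\big),\\
W_B=\frac{\ve^2m(s)}{2\pi\kappa}\int_{\max\{\rho,\varrho\}}^\lambda\chi(t/\lambda)\frac{dt}t,\qquad
W_R=\frac{\ve^2m(s)}{2\pi\kappa_R}\log_+\frac{\varrho}{\max\{\rho,r\}} .
\end{gather*}
Outside $\mathcal U$ put $u^*=u$ and $W_B=W_R=0$. With $w$ from~\eqref{w}, define
\[
\tilde u=w(x,u^*,W_B,W_R),\qquad\tilde U=(\tilde u,p).
\]
These functions are Lipschitz, and $\tilde u=u$ outside $\mathcal U$. We have $|\nabla u^*|\le CG/\sqrt\kappa$. Lemma~\ref{lem:Q} gives
\begin{equation}\label{m}
|m|\le\frac C{1+\gamma},\qquad|W_B|+|W_R|\le C,\qquad|m'|\le\frac C{1+\gamma}\Big(\frac1\lambda+\frac G{\sqrt\kappa}+|p'|\Big).
\end{equation}

\emph{Step 2: the flux.} Let $F=\kappa K_B(x,u)\nabla u$. Let $J=\ve^2m\,\chi(\rho/\lambda)(2\pi\rho)^{-1}\nabla\rho$ in $\mathcal U\cap S$, and $J=0$ elsewhere. We differentiate the identities~\eqref{w}, noting that $W_R=0$ in $B$ and $\partial_\rho W_B=0$ in $R$. This gives
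\[
aK_S(x,\tilde u)\nabla\tilde u=1_BF+J+Z\quad\text{in }S,\qquad
|Z|\le Ca\Big(\frac G{\sqrt\kappa}1_{\mathcal U\cup R}+|\partial_sW_B|+|\partial_sW_R|\Big).
\]
We integrate the axial derivatives over the discs, using $\kappa_R\le\kappa$ and $\log^2(\varrho/\rho)\le\log(\varrho/r)\log(\varrho/\rho)$ for $r<\rho<\varrho$. The result is
\[
\int_Sa\big(|\partial_sW_B|^2+|\partial_sW_R|^2\big)dx\le C\int_\Lambda\Big(\frac{\ve^2\lambda^2}\kappa+\gamma_R\varrho^2\Big)|m'|^2d\mu .
\]
By~\eqref{sigma}, \eqref{qstar}, \eqref{m} and $c\ge\ve^2$, the right side is at most
\[
C(\sigma^2+M^{-4})\,q_*\lambda^2\int_\Lambda\Big(\frac1{\lambda^2}+\frac{G^2}\kappa+|p'|^2\Big)d\mu\le C(\sigma^2+M^{-4})\Big(1+\frac{G^2}{M^2}\Big).
\]
Together with~\eqref{small} this yields
\begin{equation}\label{Z}
\int_S\frac{|Z|^2}a\,dx\le C\Big(\frac{G^2}{M^2}+\sigma^2\Big).
\end{equation}
Also $\int_S|J|^2/a\,dx\le\int m^2\gamma\,d\mu\le C$. Hence $[\tilde U]\le CG$.

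\emph{Step 3: the exchange term.} Let $\Psi=(\phi,\psi)$ with $|\phi|,|\psi|\le1$. By density we may assume that $\phi$ is Lipschitz on $\overline\Omega$. Integration in $\rho$ gives
\begin{equation}\label{J}
\int_SJ\cdot\nabla\phi\,dx=\int_\Lambda m\,(\phi^\lambda-\phi_r)\,d\mu .
\end{equation}
If $d(s)\ge4\lambda$, then $\mathcal C(s)$ is a full circle and $m=q$. On this circle $u^*=u(X(s))$, $W_R=\gamma_Rq$ and
\[
|W_B-\gamma_Bq|\le\frac{\ve^2|q|}{2\pi\kappa}\log(2M)\le C\sigma^2\log M\le C\xi,
\]
where we used $\sigma^2\log M\le1$. By the definition of $Q$ and the Lipschitz bounds for $w$, it follows that $k(\tilde u-p)=q+O(r+\xi)$ there. The other values of $s$ have measure $b$, and $r\le1/M$. Therefore
\[
\int k(\tilde u-p)(\phi-\psi)\,d\Pi=\int_\Lambda m\,(\phi_r-\psi)\,d\mu+O(b+M^{-1}+\xi).
\]
When we add~\eqref{J}, the traces $\phi_r$ cancel. Using~\eqref{Z} we arrive at
\begin{equation}\label{cancel}
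\begin{aligned}
&\int_SaK_S(x,\tilde u)\nabla\tilde u\cdot\nabla\phi\,dx+\int k(\tilde u-p)(\phi-\psi)\,d\Pi\\
&\qquad=\int_BF\cdot\nabla\phi\,dx+\int_\Lambda m\,(\phi^\lambda-\psi)\,d\mu+O\Big(b+\Big(\frac GM+\xi\Big)(1+[\Psi])\Big).
\end{aligned}
\end{equation}

\emph{Step 4: filling the holes.} Take $\hat\phi$ and $E$ from Lemma~\ref{lem:ext}, so that $|E|\le CM^{-3}$. Since $|F|\le CG\sqrt\kappa$ and $\nabla\hat\phi=\nabla\phi$ a.e.\ outside $E$,
\[
\Big|\int_BF\cdot\nabla\phi\,dx-\int_\Omega F\cdot\nabla\hat\phi\,dx\Big|\le CG|E|^{1/2}[\Psi].
\]
The discs in $\mathcal U$ are disjoint, so $\phi\mapsto\int m\phi^\lambda d\mu$ is integration against a function bounded by $C\ve^2/\lambda^2=CM^2$. Thus
\[
\int_\Lambda m\,(\phi^\lambda-\psi)\,d\mu=\int_\Lambda q\,(\hat\phi^\lambda-\psi)\,d\mu+O(M^2|E|+b).
\]
On $\Gamma$ we have $\tilde u=u$, and~\eqref{ext2} shows that $\kappa\int_{\Gamma\setminus P}f\phi$ and $\kappa\int_\Gamma f\hat\phi$ differ by $O((1+[\Psi])/M)$. The soil storage terms of the two schemes have the same integrand outside $E\cup\mathcal U$, so they differ by $O(\tau^{-1}M^{-2})$. The remaining plant terms are identical. Inserting these facts into~\eqref{cancel} gives
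\[
\begin{aligned}
&\tau^{-1}\la\Theta(\tilde U)-\Theta(U_{n-1}),\Psi\ra+\cA(\tilde U,\Psi)\\
&\qquad=\cB(\hat\phi,\psi)+\int_\Lambda q\,(\hat\phi^\lambda-\psi)\,d\mu+O\Big(b+\Big(\frac GM+\xi\Big)(G+[\Psi])\Big).
\end{aligned}
\]
By~\eqref{consist} and~\eqref{ext1}, condition~\eqref{resid} holds with $e_2=C(G/M+\xi)$ and $e_1=Cb+Ge_2$. Lemma~\ref{lem:stab} now gives the assertion with $\tilde U$ in place of $U_n$. Finally, $\|\Theta(\tilde U)-\Theta(U_n)\|\le CM^{-2}\le C\tau G^2/M$ by~\eqref{small}.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and $D\le C_0$. For every $M\in[1,(D\eta)^{-1/3}]$, the solutions of the microscopic model~\eqref{micro} and the macroscopic model~\eqref{macro} satisfy
\begin{equation}\label{main}
\sup_{0\le t\le T}\cE(t)\le C\left[\mu\Big\{d<\frac{4\ve}M\Big\}+M^{-1/5}+\Big(\frac{\ell^2+\ve^2\log M}{\kappa+\ve^2\log(1/\eta)}\Big)^{1/6}\right].
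\end{equation}
The constant depends only on $C_0$, $T$ and $\Omega$.
\end{theorem}

\begin{proof}
Let $\xi_0=\sigma(\ell^2/\ve^2+\log M)^{1/2}$, so that the last term in~\eqref{main} is $\xi_0^{1/3}$. Since $\cE\le C$, we may assume $M\ge M_0$ and $\xi_0\le1$. We verify~\eqref{consist}. For $x\in Y(s)$, Lemmas~\ref{lem:Q} and~\ref{lem:grad} and~\eqref{qstar} give
\[
|Q(x,s,u(x),p(s))-q(s)|\le Cq_*\ell G/\sqrt\kappa\le CG\xi_0 .
\]
By the Rothe scheme for~\eqref{macro}, the left side of~\eqref{consist} is therefore at most
\[
CG\xi_0+Cq_*\int_\Lambda\big(|\phi^\lambda-\phi^\ve|+|\phi^\ve-\phi_{Y(s)}|\big)d\mu,
\]
where $\phi^\ve$ is the annular mean at scale $\ve$ and $\phi_{Y(s)}$ is the mean over $Y(s)$. Each point is within distance $\ve$ of at most $D$ edges. Hence~\eqref{log} bounds the integral of the first term by $C\ve\sqrt{\log M}\,\|\nabla\phi\|_{L^2}$. For the same reason the functionals $\int\phi^\ve d\mu$ and $\int\phi_{Y(s)}d\mu$ have bounded densities, and~\eqref{transport} bounds the integral of the second term by $C\ell\|\nabla\phi\|_{L^2}$. By~\eqref{qstar}, condition~\eqref{consist} holds with $\xi=C\xi_0$.

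We sum the inequality of Lemma~\ref{lem:step} over $n$ and apply~\eqref{rothe-error} to both models. The different water contents in $R$ contribute $O(M^{-2})$, by~\eqref{small}. Thus
\begin{equation}\label{sum}
\cE(t)\le C\Big(\tau^{1/4}+b+\frac1{M\tau}+\frac{\xi_0}{\sqrt\tau}\Big).
\end{equation}
The choice $\tau=\max\{M^{-4/5},\xi_0^{4/3}\}$ gives~\eqref{main}.
\end{proof}

\begin{remark}
The boxes may contain many roots, since they need only be small compared with $(\kappa+\ve^2\log(1/\eta))^{1/2}$. Variants of~\eqref{law}, such as the steady-rate law, change $\log(\ve/\varrho)$ by a bounded amount. For small $\eta$ this changes $Q$ by $O(\sigma^2)$, so by Lemma~\ref{lem:stab} they also satisfy~\eqref{main}.
\end{remark}

The geometric condition suggested by~\eqref{main} is also necessary. In the next theorem the restriction $\ve^2\log(1/\eta)\le1$ ensures that a soil resistance of order one is attained for some admissible $\kappa$.

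\begin{theorem}\label{thm:iff}
Consider a sequence of root systems satisfying (A1) and $D\le C_0$, with $r=\varrho=\eta\ve$, $\eta\to0$ and $\ve^2\log(1/\eta)\le1$. Let $\ell=\ve$. The following are equivalent.
\begin{itemize}
\item[(i)] For every sequence of data satisfying (A1)--(A4) with a fixed constant, and every $T$, the error of the macroscopic model~\eqref{macro} satisfies $\sup_{t\le T}\cE(t)\to0$.
\item[(ii)] $\mu\{d<\ve\eta^\alpha\}\to0$ for every $\alpha>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii), and take $M=4\eta^{-\alpha}$ with $0<\alpha<1/3$ in Theorem~\ref{thm:main}. Then $\limsup\sup_t\cE(t)\le C\alpha^{1/6}$, and (i) follows as $\alpha\to0$.

Assume (i), and write $L=\log(1/\eta)$. Choose $I=[0,1]$, $\theta_J(z)=z$, $K_J=k=c=1$, $f=\cT=0$, $U_0=(1,0)$ and $\kappa=\kappa_R=\ve^2L/(2\pi)$. Then $\gamma_B=1$, $\gamma_R=0$ and $Q=(u-p)/2$. Both models are linear, and their solutions exist for all time. By~\eqref{energy} we may take Laplace transforms, and $\tau^{-1}\int_0^\infty e^{-t/\tau}U(t)\,dt$ is the first Rothe approximation $U_1$. For fixed $\tau$, (i) and dominated convergence therefore give
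\begin{equation}\label{mm}
\mathfrak m^\ve-\mathfrak m\to0,\qquad\text{where}\quad\mathfrak m^\ve=\frac1\tau\int p_1^\ve\,d\mu,\quad\mathfrak m=\frac1\tau\int p_1\,d\mu .
\end{equation}
In the macroscopic scheme, the test functions $(1,1)$ and $(0,1)$ give
\[
\int_\Omega(1-u_1)\,dx=\int p_1\,d\mu=\frac\tau2\int(u_1-p_1)\,d\Pi\le C\tau .
\]
The first marginal of $\Pi$ has bounded density, so
\begin{equation}\label{lower}
\mathfrak m=\frac12\int(u_1-p_1)\,d\Pi\ge\frac12\mu(\Lambda)-C\tau .
\end{equation}
The microscopic form $\cA$ is symmetric. Hence $U_1^\ve$ minimises $\mathcal F(W)=\tau^{-1}\la W-U_0,W-U_0\ra+\cA(W,W)$. Testing~\eqref{rothe} with $U_1^\ve$ and with $(1,1)$ shows that $\min\mathcal F=\tau^{-1}\int_S(1-u_1^\ve)\,dx=\mathfrak m^\ve$.

We bound this minimum from above. Let $d_1(s)$ be the distance from $X(s)$ to the images of the other edges, and let $\mathcal V(\rho)$ be the volume of the $\rho$-neighbourhood of $X(\Lambda)$. If $d_1(s)<\rho/2$, the disc $\Delta(s,\rho/2)$ lies in the $\rho$-neighbourhoods of at least two edges. When we sum the volumes of the neighbourhoods of the edges, such points may be counted with weight $1/2$. Thus, for $\rho\le\ve$,
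\[
\mathcal V(\rho)\le\frac{\pi\rho^2}{\ve^2}\Big(\mu(\Lambda)-\frac18\mu\{d_1<\rho/2\}+\frac{C\rho}\ve\Big),
\]
where the last term accounts for the ends of the edges. Let $h(x)=\min\{1,L^{-1}\log_+(\ve/\dist(x,X(\Lambda)))\}$. Then $\int h^2dx\le CL^{-2}$. For $0<\alpha<1$, integration by parts in $\rho$ gives
\[
\kappa\int|\nabla h|^2dx\le\frac{\ve^2}{2\pi L}\int_{\eta\ve}^\ve\frac{d\mathcal V(\rho)}{\rho^2}\le\mu(\Lambda)-\frac\alpha8\,\mu\{d_1<\ve\eta^\alpha\}+\frac CL .
\]
Since $h=1$ on the root surfaces, the competitor $W=(1-h/2,0)$ has exchange energy at most $\mu(\Lambda)/4$. Therefore
\[
\mathfrak m^\ve\le\frac12\mu(\Lambda)-\frac\alpha{32}\,\mu\{d_1<\ve\eta^\alpha\}+\frac C{\tau L}.
\]
With~\eqref{mm} and~\eqref{lower} this gives $\limsup\mu\{d_1<\ve\eta^\alpha\}\le C\tau/\alpha$, and $\tau$ is arbitrary. The points within $\ve\eta^\alpha$ of an end of their edge have measure at most $C\eta^\alpha$. Those within $\ve$ of $\partial\Omega$ have measure at most $CD\ve$, and $\ve\to0$. This proves (ii).
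\end{proof}

\begin{remark}
Condition (ii) holds for a square array of vertical roots. It fails if each root is replaced by a pair at distance $\ve\sqrt\eta$. The macroscopic model can thus have an error of order one even though the distance between any two roots is much larger than their radius.
\end{remark}

We finally turn to stands, for which no separation between plants is assumed. The proof bounds $\cE(t)$ by a measurable function of $\omega_1,\dots,\omega_N$, so $\E$ may be read as outer expectation.

\begin{theorem}\label{thm:stand}
Let a stand of $N$ plants satisfy Assumption~\ref{ass}, so that $\sigma^{-2}=\kappa N+\log(1/\eta)$. The solutions of~\eqref{micro} and of the homogenized model~\eqref{hom} satisfy
\begin{equation}\label{rate}
\sup_{0\le t\le T}\E\,\cE(t)\le C\Big[(\eta\log N)^{1/15}+\big(\sigma^2\log(2/\sigma)\big)^{1/6}+N^{-1}\Big].
\end{equation}
Suppose further that only $\kappa,\kappa_R,r,\varrho$ and $\eta$ depend on $N$, and that, as $N\to\infty$,
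\[
\eta\log N\to0,\qquad\kappa\to\kappa^*\in[0,1],\qquad(\gamma_B,\gamma_R)\to(\gamma_B^*,\gamma_R^*)\in[0,\infty]^2\quad\bar\mu\text{-a.e.}
\]
Then $\sup_t\E\,\cE(t)\to0$ also when $U$ is the solution of~\eqref{hom} with the parameters $\kappa^*,\gamma_B^*,\gamma_R^*$.
\end{theorem}

\begin{proof}
We use the homogenized solution on the sampled plants as a comparison function, as in the coupling method for mean-field limits~\cite{Sznitman}.

\emph{Step 1: the geometry.} A plant that meets a ball of radius $\rho\le1/C_0$ has length at least $\rho$ in the doubled ball. By (A5) and Markov's inequality,
\begin{equation}\label{hit}
\mathbb P\{\dist(x,X(\Lambda_\omega))\le\rho\}\le C\rho^2\qquad\text{for all }x\text{ and }\rho>0.
\end{equation}
The number of plants meeting a given ball of radius $2\ve$ is thus binomial with mean at most $C$. Each plant has at most $C_0^2$ edges. Chernoff's bound and a union bound over $CN^{3/2}$ balls give a constant $C_1$ with $\mathbb P\{D>C_1\log N\}\le1/N$. Choose
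\[
M=\min\{\sigma^{-2},(C_1\eta\log N)^{-1/3}\}.
\]
We may assume $M\ge M_0$. Then~\eqref{M} holds outside an event of probability at most $1/N$.

By independence and~\eqref{hit}, other plants contribute at most $CN\lambda^2=CM^{-2}$ to $\E b$. By (A5), a point within $4\lambda$ of another edge of its own plant is within $C\lambda$ of an end of its edge. These points, and those near $\partial\Omega$, contribute at most $C\lambda$. Hence $\E b\le C/M$.

\emph{Step 2: consistency.} Fix $n$ and put $Z_\omega(\phi)=\int_{\Lambda_\omega}q\phi^\lambda ds$. Each sampled plant satisfies its Rothe equation from~\eqref{hom} exactly. The expression in~\eqref{consist} therefore equals
\begin{equation}\label{split}
\Big(\frac1N\sum_{i=1}^NZ_{\omega_i}-\E Z_\omega\Big)(\phi)+\int q\,\big(\phi^\lambda-\phi\circ X\big)\,d\bar\mu .
\end{equation}
By~\eqref{hit} with $\rho=\lambda$, the functional $\int\phi^\lambda d\bar\mu$ has a bounded density. So does $\int\phi\circ X\,d\bar\mu$, by (A5). By~\eqref{transport} and~\eqref{qstar}, the second term of~\eqref{split} is bounded by $Cq_*\lambda\|\nabla\phi\|_{L^2}\le C\sigma\|\phi\|_\kappa$.

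Next let $\lambda'=\max\{\lambda,\sqrt\kappa\}$. Then $|\phi^{\lambda'}(s)|^2\le C\kappa^{-1}\int_{\Delta(s,\lambda')}\phi^2$ and $\lambda'/\lambda\le M/\sigma\le\sigma^{-3}$. Together with~\eqref{log} this gives
\[
|Z_\omega(\phi)|^2\le C\frac{q_*^2}\kappa\log(2/\sigma)\,\|\phi\|_\kappa^2\le CN\xi_0^2\,\|\phi\|_\kappa^2,\qquad\xi_0^2:=\sigma^2\log(2/\sigma)\le1.
\]
The function $u_n$ is deterministic. Hence the $Z_{\omega_i}$ are independent and identically distributed in the Hilbert space dual to $(H^1(\R^3),\|\cdot\|_\kappa)$. The first functional in~\eqref{split} thus has mean square norm at most $C\xi_0^2$. Consequently~\eqref{consist} holds with a random $\xi=\xi_n\ge\sigma\sqrt{\log M}$ satisfying $\E\xi_n\le C\xi_0$.

We sum the inequality of Lemma~\ref{lem:step} on the event $\{D\le C_1\log N\}$ and take expectations. The mean Rothe error of $p$ on the sampled plants is its Rothe error with respect to $\bar\mu$ and $\mathbb P$, which is controlled by~\eqref{rothe-error}. We obtain~\eqref{sum} for $\E\,\cE(t)$, with $b$ replaced by $M^{-1}+N^{-1}$. The same choice of $\tau$ proves~\eqref{rate}.

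\emph{Step 3: the limit.} It remains to compare~\eqref{hom} at level $N$ with the limit model, which is well posed by Remark~\ref{rem:limit}. By Lemma~\ref{lem:Q} the laws $Q$ converge pointwise and boundedly. Fix $\tau$, and let $U_n^*$ be the Rothe approximations of the limit model. If $\kappa^*>0$, they satisfy~\eqref{resid} for~\eqref{hom} at level $N$, with $g=\Theta(U_{n-1}^*)$ and $e_1,e_2\to0$. If $\kappa^*=0$, we first replace each $u_n^*$, $n\ge1$, by an $I$-valued Lipschitz function within $\tau^2$ of it in $L^1(\Omega)$. Then $\limsup e_1\le C\tau$, and $e_2\to0$ because $\kappa\to0$. In both cases Lemma~\ref{lem:stab} and~\eqref{rothe-error} bound the upper limit of the error by $C\tau^{1/4}$, uniformly in $t$. Let $\tau\to0$.
\end{proof}

\begin{remark}
If $\gamma_B^*=\gamma_R^*=0$, the sink is $k(u-p)$, which is the form obtained in~\cite{MP}. If $0<\gamma_B^*<\infty$, $k>0$ and $u>p$, then~\eqref{law} gives
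\[
Q<k(u-p),\qquad Q\le\frac1{\gamma_B^*}\int_{u_-}^uK_B(x,z)\,dz .
\]
The second bound involves neither the xylem head nor the root conductances, and expresses the limitation of uptake by the soil. The first shows that the linear law then has an error of order one. Indeed, for $\kappa^*=0$ and constant $u_0>p_0$, the soil initially loses water at the rate $\int Q(X(s),s,u_0,p_0)\,d\bar\mu$, which is strictly smaller than the linear law predicts. If either resistance is infinite, uptake stops.
\end{remark}

\section{Conclusion}

The coupling of a root hydraulic architecture to the Richards equation by the Gardner--Cowan law is asymptotically exact for thin roots, whatever their branching pattern and orientation, provided that they do not clump. For equal radii, condition (ii) of Theorem~\ref{thm:iff} says exactly what this proviso means. For independent plants, crossings and overlaps are negligible, and the homogenized model~\eqref{hom} depends only on the law of one plant. The rhizosphere enters as a second nonlinear resistance in series.

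The results concern a vanishing root volume fraction, a one-dimensional xylem and time-independent data. They therefore do not contain the fixed-volume-fraction theorem of~\cite{MP}. The constants are uniform in the magnitudes $\kappa$ and $\kappa_R$ of the conductivities, but depend on their relative variation over $I$. We do not claim that the exponents in~\eqref{main} and~\eqref{rate} are optimal. The effective law for clumped roots remains to be derived.

\section*{Appendix: Admissible constitutive functions}

Let $\theta$ and $K$ be the van Genuchten--Mualem functions~\cite{vG}, with different parameters for $J=B$ and $J=R$. Put $\theta_J(x,u)=\theta(u-x_3)$ and $K_J(x,u)=K(u-x_3)/\bar K_J$, where $\bar K_J$ is the reference value used to define $\kappa$ or $\kappa_R$. If $u_+<-L_3$, the pressure head ranges over a compact subset of $(-\infty,0)$. There these functions are smooth and positive and $\theta$ is strictly increasing, so (A3) holds without regularisation. Saturated states can be included through the extensions in the Appendix of~\cite{MP}, which also provides $\theta_P$ and $K_P$.

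An admissible transpiration law is $\cT(p)=\cT_{\rm pot}\min\{1,(p-u_-)/(p_s-u_-)\}$, where the stomata begin to close at the head $p_s>u_-$ and are shut at the wilting head $u_-$. At the bottom one may take $f=k_b(u-u_b)$ with $k_b\ge0$ and $u_b\in I$. At the top, $f$ may be any Lipschitz non-decreasing balance of evaporation, rain and run-off that gives no net loss at $u_-$ and no net gain at $u_+$.

\end{document}
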